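# Verifying Effect-Handler-Based Reverse-Mode AD with a Single Invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Vilhena and Pottier have proved, in Separation Logic, the correctness of a reverse-mode automatic differentiation library that uses effect handlers and mutable state. We give a simpler proof of their theorem, for the same code and the same specification. Their proof identifies the content of each mutable cell as a partial derivative. Ours tracks one weighted sum of these contents, which the backward phase preserves. It needs no record of the computation graph, no partial derivatives, no chain rule, and no case analysis on aliasing. A single invariant serves both phases of the algorithm.

## Introduction

Reverse-mode automatic differentiation (AD) runs in two phases. The *forward phase* evaluates an expression and allocates a *vertex* for each intermediate result. The *backward phase* revisits the vertices, newest first, and accumulates into each one a number called its *adjoint*. An effect handler can express both phases at once: it allocates a vertex, resumes the computation, and updates adjoints when that computation returns.

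De Vilhena and Pottier [dVP23] package this algorithm as a function `diff`. Their main theorem says that if the runtime value `e` represents an expression $E$, then `diff e` represents the derivative $E'$. The value `e` is an arbitrary program, known only through its specification, and the arithmetic operations supplied by the caller may perform effects of their own.

A proof must answer two questions. (1) *What is true of the adjoints during the backward phase?* (2) *What must be remembered about the forward phase?*

In [dVP23], each adjoint is shown to be a partial derivative of an expression decoded from a suffix of the execution history. The history must therefore be recorded in ghost state, and a chain rule for histories must be developed. We give answers that require less.

### A Conserved Sum

Each vertex $u$ stands for a polynomial $P_u$ in the input variable $X$. Write $D_u$ for its adjoint, and consider

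$$\sum_u D_u\,P_u',$$

where $u$ ranges over the vertices that have been allocated and not yet revisited.

During the forward phase, this sum is $0$. The backward phase starts by adding $1$ to the adjoint of the result, which makes the sum equal to the desired derivative. Each later step retires a vertex $u$ with operands $a$ and $b$. The sum rule or the product rule gives $P_u'=\alpha P_a'+\beta P_b'$, and the code adds $D_u\alpha$ to $D_a$ and $D_u\beta$ to $D_b$. So the sum does not change. In the end only the input vertex $x$ remains, and since $X'=1$, the sum is $D_x$.

This answers Question 1. It also answers Question 2: we need only remember which polynomial each vertex stands for. The operands of a vertex matter only to the handler instance that creates it, and that instance holds them in its local variables.

### Summary

The duality between adjoints and tangents used above is classical (§5). Our contribution is to make it the entire invariant of the effectful program, and so obtain a short proof of the full theorem. We rely on the general rules of the program logic and on no lemma of [dVP23].

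### Outline

We recall the code (§1), two facts about polynomials (§2), and the program logic (§3). We then state and prove the theorem (§4), discuss related work (§5), and conclude (§6).

## 1. The Effect-Based Implementation

An expression is represented at runtime by a record with one field, `eval`. This function takes a dictionary of arithmetic operations and a number, and returns a number. Figure 1 shows the differentiation function.

```ocaml
let diff e = { eval = fun { zero; one; add; mul } n ->
  let mk m       = Var (m, ref zero) in
  let get_v u    = match u with O -> zero | I -> one  | Var (m, _) -> m in
  let get_d u    = match u with O | I -> assert false | Var (_, l) -> !l in
  let update u i = match u with O | I -> () | Var (_, l) -> l := add !l i in
  let add' a b   = perform (Add (a, b)) in
  let mul' a b   = perform (Mul (a, b)) in
  let dict = { zero = O; one = I; add = add'; mul = mul' } in
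  (* init: *)
  let x = mk n in
  (* handle: *)
  (match e.eval dict x with
   | effect (Add (a, b)) k ->
       let u = mk (add (get_v a) (get_v b)) in
       continue k u;
       update a (get_d u);
       update b (get_d u)
   | effect (Mul (a, b)) k ->
       let u = mk (mul (get_v a) (get_v b)) in
       continue k u;
       update a (mul (get_d u) (get_v b));
       update b (mul (get_d u) (get_v a))
   | y ->
       update y one);
  (* done: *)
  get_d x }
```

*Figure 1. The algorithm of [dVP23, §5], with types erased and infix operators expanded.*

As in [dVP23], the theorem concerns this code read as a program of *HH*, a call-by-value λ-calculus with references, effect handlers, and one-shot continuations [dVP21]. Records are tuples, constructors (including `Add` and `Mul`) are injections into sums, and `continue k u` is the application $k\;u$. The arguments of a call are evaluated before the call.

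A vertex is `O`, `I`, or an *auxiliary variable* `Var (m, l)`, where `m` is its value and the reference `l` holds its adjoint. The handler is *deep*: it is reinstalled whenever `k` is resumed.

## 2. Expressions and Polynomials

Expressions are generated by $E ::= X \mid 0 \mid 1 \mid E+E \mid E\times E$. Their derivatives are defined by

$$X'=1,\qquad 0'=1'=0,\qquad (E_1+E_2)'=E_1'+E_2',\qquad (E_1\times E_2)'=E_1'\times E_2+E_1\times E_2'.$$

A semiring $\mathcal R$ comes with a congruence $\equiv$, up to which its axioms hold. We do not need its multiplication to be commutative. We write $[\![E]\!]_r$ for the value of $E$ in $\mathcal R$ at $X=r$.

The polynomials with natural coefficients form a commutative semiring $\mathbb N[X]$, whose congruence is equality. For $P=\sum_i c_iX^i$, we write $P'$ for the formal derivative and $P(r)$ for $\sum_i c_i r^i$. A natural coefficient denotes repeated addition.

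**Lemma 2.1 (Evaluation).** *Let $r\in\mathcal R$.*

*(a) Up to $\equiv$, the map $P\mapsto P(r)$ sends $X$ to $r$ and preserves $0$, $1$, $+$, and $\times$.*

*(b) If $F=[\![E]\!]_X\in\mathbb N[X]$, then $F'(r)\equiv[\![E']\!]_r$.*

*Proof.* In (a), only multiplication needs comment. Distributivity gives $(c\,r^i)(d\,r^j)\equiv(cd)\,r^{i+j}$, and extends this from monomials to their sums.

For (b), the formal derivative satisfies the equations that define $E'$, so $F'=[\![E']\!]_X$ by induction on $E$. By (a) and induction on $E_0$, every expression $E_0$ satisfies $[\![E_0]\!]_X(r)\equiv[\![E_0]\!]_r$. Take $E_0=E'$. ∎

## 3. The Program Logic

We work in Hazel [dVP21], an extension of Iris [JKJ+18]. This section lists the published rules that we use. None of them concerns differentiation.

### 3.1. Basic Rules

The assertion $\mathit{ewp}\;t\;\langle\Psi\rangle\{\Phi\}$ says that the program $t$ is safe, that its effects obey the *protocol* $\Psi$, and that any value it returns satisfies $\Phi$.

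The usual rules hold under every protocol. They cover values, pure reduction steps, allocating, reading and writing references, ghost updates, consequence, framing, and sequencing under an evaluation context that contains no handler. In particular, resources can be framed around a call that performs effects. The logic is affine, so resources can also be discarded.

A *persistent* assertion, such as $\Box A$, can be duplicated. The *later* modality $\triangleright$ is monotone, commutes with $\forall$ and $*$, and satisfies $A\vdash\triangleright A$. *Löb induction* allows one to assume $\triangleright A$ while proving $A$.

### 3.2. Rules for Effects

Consider a protocol of the form

$$\Theta\;=\;!\,z\;(v_z)\,\{A_z\}.\;\;?\,w\;(w)\,\{B_z(w)\}.$$

It allows a program to choose $z$, give up $A_z$, and perform an effect with payload $v_z$. The reply $w$ then satisfies $B_z(w)$:

$$A_z\;\vdash\;\mathit{ewp}\;(\texttt{perform}\;v_z)\;\langle\Theta\rangle\{B_z\}.\tag{Perform}$$

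Fix a handler with effect branch $h$ and return branch $\rho$, a postcondition $\Phi$ for the handled program, and an outer protocol $\Psi$. Write $\mathcal H[\Phi_1]$ for Hazel's judgment $\textit{deep-handler}\;\langle\Theta\rangle\{\Phi\}\,(h\mid\rho)\,\langle\Psi\rangle\{\Phi_1\}$. The rule for installing the handler is

$$\mathit{ewp}\;t\;\langle\Theta\rangle\{\Phi\}\;*\;\mathcal H[\Phi_1]\;\vdash\;\mathit{ewp}\;(\texttt{match}\;t\;\texttt{with}\;h\mid\rho)\;\langle\Psi\rangle\{\Phi_1\}.\tag{Try}$$

To prove $\mathcal H[\Phi_1]$, it suffices to prove the following two assertions. They are joined by an ordinary conjunction, so each may use all available resources.

$$\forall y.\;\;\Phi(y)\mathrel{-\!\!*}\mathit{ewp}\;(\rho\;y)\;\langle\Psi\rangle\{\Phi_1\}\tag{Return}$$

$$\forall z,k.\;\;A_z*\mathit{Resume}(z,k)\mathrel{-\!\!*}\mathit{ewp}\;(h\;v_z\;k)\;\langle\Psi\rangle\{\Phi_1\}\tag{Effect}$$

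Here, the permission to resume the continuation once is

$$\mathit{Resume}(z,k)\;\triangleq\;\forall w,\Phi_2.\;\;B_z(w)*\triangleright\mathcal H[\Phi_2]\mathrel{-\!\!*}\mathit{ewp}\;(k\;w)\;\langle\Psi\rangle\{\Phi_2\}.$$

This is the definition of the judgment in [dVP21], unfolded once, specialized to $\Theta$, and with the outer protocol kept fixed.

### 3.3. Growing Sets

Iris's authoritative resource algebra, applied to sets under union, provides a ghost set that can only grow. The assertion $\mathit{all}(M)$ owns the authoritative element $\bullet M$. The assertion $\mathit{known}(p)$ owns the fragment $\circ\{p\}$ and is persistent. We leave the ghost name implicit.

A ghost update, written $\Rrightarrow$, can allocate a new set and yield $\mathit{all}(\emptyset)$. The following rules then hold:

$$\mathit{all}(M)\;\Rrightarrow\;\mathit{all}(M\cup\{p\})*\mathit{known}(p)\tag{Insert}$$

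$$\mathit{all}(M)*\mathit{known}(p)\;\vdash\;p\in M\tag{Member}$$

The conclusion of (Member) is pure, so this rule consumes nothing.

## 4. Verification of Effect-Based Reverse-Mode AD

### 4.1. Specification

The two definitions and the statement below are those of [dVP23, §8.1].

**Definition 4.1 (Dictionaries).** Let $\mathit{isNum}$ be a predicate on a runtime value and an element of $\mathcal R$. The assertion $\mathit{isDict}(\mathcal R,\Psi,\mathit{isNum},\texttt{zero},\texttt{one},\texttt{add},\texttt{mul})$ is the conjunction of the following clauses, each universally quantified over $a,b,r,s$ and placed under $\Box$:

1. $\mathit{isNum}(\texttt{zero},0)$;
2. $\mathit{isNum}(\texttt{one},1)$;
3. $\mathit{isNum}(a,r)*\mathit{isNum}(b,s)\mathrel{-\!\!*}\mathit{ewp}\;(\texttt{add}\;a\;b)\;\langle\Psi\rangle\{u.\;\mathit{isNum}(u,r+s)\}$;
4. $\mathit{isNum}(a,r)*\mathit{isNum}(b,s)\mathrel{-\!\!*}\mathit{ewp}\;(\texttt{mul}\;a\;b)\;\langle\Psi\rangle\{u.\;\mathit{isNum}(u,r\times s)\}$;
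5. $\mathit{isNum}(a,r)*(r\equiv s)\mathrel{-\!\!*}\mathit{isNum}(a,s)$;
6. $\mathit{isNum}(a,r)\mathrel{-\!\!*}\Box\,\mathit{isNum}(a,r)$.

**Definition 4.2 (Representation of an Expression).**

$$\begin{aligned}
\mathit{isExp}(e,E)\;\triangleq\;\Box\;&\forall\,\mathcal R,\Psi,\mathit{isNum},\texttt{zero},\texttt{one},\texttt{add},\texttt{mul}.\\
&\mathit{isDict}(\mathcal R,\Psi,\mathit{isNum},\texttt{zero},\texttt{one},\texttt{add},\texttt{mul})\mathrel{-\!\!*}\\
&\forall n,r.\;\;\mathit{isNum}(n,r)\mathrel{-\!\!*}\\
&\mathit{ewp}\;(e.\texttt{eval}\;\{\texttt{zero};\texttt{one};\texttt{add};\texttt{mul}\}\;n)\;\langle\Psi\rangle\{y.\;\mathit{isNum}(y,[\![E]\!]_r)\}
\end{aligned}$$

**Statement 4.3 (Correctness of Differentiation).** *With $\bot$ denoting the protocol that permits no effect,*

$$\Box\;\forall e,E.\;\;\mathit{isExp}(e,E)\mathrel{-\!\!*}\mathit{ewp}\;(\texttt{diff}\;e)\;\langle\bot\rangle\{e'.\;\mathit{isExp}(e',E')\}.$$

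### 4.2. Verification

We follow the code from top to bottom. A program variable stands for the value to which it is bound, and a label of Figure 1 stands for the code that it marks.

#### 4.2.1. Hypotheses and Goal

The call `diff e` returns a record at once, without performing an effect. We must show that this record represents $E'$. We unfold Definition 4.2 and introduce its variables and premises.

**Hypothesis 4.4.** We assume the persistent assertions $\mathit{isExp}(e,E)$, $\mathit{isDict}(\mathcal R,\Psi,\mathit{isNum},\texttt{zero},\texttt{one},\texttt{add},\texttt{mul})$, and $\mathit{isNum}(n,r)$.

From now on, $\{A\}\;t\;\{\Phi\}$ abbreviates $\Box(A\mathrel{-\!\!*}\mathit{ewp}\;t\;\langle\Psi\rangle\{\Phi\})$. We describe every runtime number by a polynomial. Define

$$F\;\triangleq\;[\![E]\!]_X\in\mathbb N[X]\qquad\text{and}\qquad m\Vdash P\;\triangleq\;\mathit{isNum}(m,P(r)).$$

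By clause 6 of Definition 4.1, the assertion $m\Vdash P$ can be duplicated. By clauses 1–5 and Lemma 2.1(a), we have

$$\begin{gathered}
\texttt{zero}\Vdash0,\qquad\texttt{one}\Vdash1,\qquad n\Vdash X,\\
\{m_1\Vdash P*m_2\Vdash Q\}\;\;\texttt{add}\;m_1\;m_2\;\;\{m.\;m\Vdash P+Q\},\\
\{m_1\Vdash P*m_2\Vdash Q\}\;\;\texttt{mul}\;m_1\;m_2\;\;\{m.\;m\Vdash PQ\}.
\end{gathered}\tag{Arith}$$

Pure reduction steps take us to the label `init`. By Lemma 2.1(b) and clause 5, it suffices to prove the following.

**Goal 4.5.** $\;\mathit{ewp}\;(\texttt{init})\;\langle\Psi\rangle\{d.\;d\Vdash F'\}$.

The semiring $\mathcal R$ plays no further role. All remaining calculations take place in $\mathbb N[X]$.

#### 4.2.2. Auxiliary Variables

The following assertion owns an auxiliary variable $u$ with value $P$ and adjoint $D$:

$$\mathit{var}(u,P,D)\;\triangleq\;\exists m,\ell,d.\;\;u=\texttt{Var}(m,\ell)\;*\;\ell\mapsto d\;*\;m\Vdash P\;*\;d\Vdash D.$$

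The four auxiliary functions satisfy these triples:

$$\{m\Vdash P\}\;\;\mathtt{mk}\;m\;\;\{u.\;\mathit{var}(u,P,0)\}\tag{Mk}$$

$$\{\mathit{var}(u,P,D)\}\;\;\mathtt{get\_v}\;u\;\;\{m.\;m\Vdash P*\mathit{var}(u,P,D)\}\tag{GetV}$$

$$\{\mathit{var}(u,P,D)\}\;\;\mathtt{get\_d}\;u\;\;\{d.\;d\Vdash D*\mathit{var}(u,P,D)\}\tag{GetD}$$

$$\{\mathit{var}(u,P,D)*i\Vdash C\}\;\;\mathtt{update}\;u\;i\;\;\{\_.\;\mathit{var}(u,P,D+C)\}\tag{Upd}$$

The first is an allocation and uses $\texttt{zero}\Vdash0$. The second is a projection, and the third is a read. For the fourth, we read $\ell$, call `add` using (Arith) while framing $\ell\mapsto d$, and write the result to $\ell$.

#### 4.2.3. The Invariant

Let $G$ be a list of pairs of a vertex and a polynomial, newest first. We write $\overline G$ for the set of its entries together with the two pairs $(\texttt O,0)$ and $(\texttt I,1)$.

**Definition 4.6 (Invariant).** For $S\in\mathbb N[X]$, the assertion $\mathit{Inv}(G,S)$ is defined by

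$$\begin{aligned}
\mathit{Inv}([\,],S)&\;\triangleq\;S=0\\
\mathit{Inv}((u,U)::G,\;S)&\;\triangleq\;\exists D,T.\;\;(S=DU'+T)\;*\;\mathit{var}(u,U,D)\;*\;\mathit{Inv}(G,T).
\end{aligned}$$

Thus $\mathit{Inv}(G,S)$ owns the vertices in $G$ and says that the weighted sum of their adjoints is $S$.

**Lemma 4.7 (Access).** *Suppose $(a,P)\in\overline G$. For all $S$, $C$, and $i$,*

$$\{\mathit{Inv}(G,S)\}\;\;\mathtt{get\_v}\;a\;\;\{m.\;m\Vdash P*\mathit{Inv}(G,S)\}\tag{Read}$$

$$\{\mathit{Inv}(G,S)*i\Vdash C\}\;\;\mathtt{update}\;a\;i\;\;\{\_.\;\mathit{Inv}(G,S+CP')\}\tag{Accumulate}$$

*Proof.* We use induction on $G$. If $G$ is empty, then $(a,P)$ is $(\texttt O,0)$ or $(\texttt I,1)$. Accordingly, `get_v` returns `zero` or `one`. Moreover, `update` does nothing, and $P'=0$.

If $G=(u,U)::G_1$, the invariant unfolds to $\mathit{var}(u,U,D)*\mathit{Inv}(G_1,T)$ with $S=DU'+T$.

- If $(a,P)=(u,U)$, apply (GetV) or (Upd) to the first conjunct and frame the second. After an update, the sum is $(D+C)U'+T=S+CP'$.
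- Otherwise $(a,P)\in\overline{G_1}$. Apply the induction hypothesis to the second conjunct and frame the first. After an update, the sum is $DU'+(T+CP')=S+CP'$. ∎

#### 4.2.4. The Main Body

We return to Goal 4.5. By (Mk), the allocation of $x$ yields $\mathit{var}(x,X,0)$. This gives $\mathit{Inv}(G_0,0)$, where $G_0=[(x,X)]$.

We now allocate a ghost set of pairs of a value and a polynomial. Its only purpose is to supply the premise of Lemma 4.7 when $e$ hands a vertex to the handler. Three uses of (Insert) give $\mathit{all}(\overline{G_0})$ and the following persistent facts.

**Hypothesis 4.8.** $\;\mathit{known}(\texttt O,0)$, $\;\mathit{known}(\texttt I,1)$, and $\mathit{known}(x,X)$.

Let $\mathit{op}$ range over `Add` and `Mul`, and let $P\mathbin{\mathit{op}}Q$ denote $P+Q$ or $PQ$ accordingly. The protocol between $e$ and the handler is

$$\begin{aligned}
\mathit{OP}\;\triangleq\;\;&!\,\mathit{op}\;a\;b\;P\;Q\;\;(\mathit{op}(a,b))\;\{\mathit{known}(a,P)*\mathit{known}(b,Q)\}.\\
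&?\,u\;\;(u)\;\{\mathit{known}(u,P\mathbin{\mathit{op}}Q)\}.
\end{aligned}$$

For the handler $(h\mid\rho)$ of Figure 1, we set

$$H(G)\;\triangleq\;\textit{deep-handler}\;\langle\mathit{OP}\rangle\{y.\;\mathit{known}(y,F)\}\;(h\mid\rho)\;\langle\Psi\rangle\{\_.\;\mathit{Inv}(G,F')\}.$$

We claim that Goal 4.5 follows from two goals, one for the handlee and one for the handler.

**Goal 4.9.** $\;\mathit{ewp}\;(e.\texttt{eval}\;\texttt{dict}\;x)\;\langle\mathit{OP}\rangle\{y.\;\mathit{known}(y,F)\}$.

**Goal 4.10.** $\;\forall G.\;\;\mathit{all}(\overline G)*\mathit{Inv}(G,0)\mathrel{-\!\!*}H(G)$.

Indeed, Goal 4.10 turns our resources into $H(G_0)$. By (Try) and Goal 4.9, the code at `handle` then has postcondition $\mathit{Inv}(G_0,F')$. This unfolds to $\mathit{var}(x,X,D)$ with $F'=DX'+0=D$. By (GetD), the code at `done` returns a value $d$ such that $d\Vdash F'$, as required.

#### 4.2.5. The Handlee

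We first check that

$$\mathit{isDict}(\mathbb N[X],\mathit{OP},\mathit{known},\texttt O,\texttt I,\texttt{add'},\texttt{mul'})$$

holds. Clauses 1 and 2 are part of Hypothesis 4.8. Clauses 3 and 4 are instances of (Perform). Clause 5 is trivial, because the congruence of $\mathbb N[X]$ is equality. Clause 6 is the persistence of $\mathit{known}$.

We instantiate $\mathit{isExp}(e,E)$ with this dictionary, the value $x$, and the number $X$. The remaining premise is $\mathit{known}(x,X)$, which we have. Since $[\![E]\!]_X=F$, the conclusion is Goal 4.9.

#### 4.2.6. The Handler

We prove Goal 4.10 by Löb induction.

**Hypothesis 4.11.** $\;\triangleright\big(\forall G.\;\;\mathit{all}(\overline G)*\mathit{Inv}(G,0)\mathrel{-\!\!*}H(G)\big)$.

Fix $G$ and assume $\mathit{all}(\overline G)*\mathit{Inv}(G,0)$. We must establish (Return) and (Effect), each with postcondition $\mathit{Inv}(G,F')$.

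#### 4.2.7. The Return Branch

We receive $\mathit{known}(y,F)$, so $(y,F)\in\overline G$ by (Member). Since $\texttt{one}\Vdash1$, rule (Accumulate) shows that `update y one` turns $\mathit{Inv}(G,0)$ into $\mathit{Inv}(G,F')$.

#### 4.2.8. The Effect Branches

We receive an operation $\mathit{op}$, the assertions $\mathit{known}(a,P)$ and $\mathit{known}(b,Q)$, and the permission to resume $k$. By (Member), both $(a,P)$ and $(b,Q)$ belong to $\overline G$. These are pure facts about the fixed list $G$, so they remain available throughout the branch.

Let $U=P\mathbin{\mathit{op}}Q$. Both branches have the form

```ocaml
let u = mk (f (get_v a) (get_v b)) in
continue k u;
update a ta;
update b tb
```

The following table gives `f`, `ta`, and `tb`, and defines two polynomials $\alpha$ and $\beta$.

| $\mathit{op}$ | `f` | `ta` | `tb` | $U$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|---|
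| `Add` | `add` | `get_d u` | `get_d u` | $P+Q$ | $1$ | $1$ |
| `Mul` | `mul` | `mul (get_d u) (get_v b)` | `mul (get_d u) (get_v a)` | $PQ$ | $Q$ | $P$ |

By the sum rule and the product rule, both rows satisfy

$$U'=\alpha P'+\beta Q'.\tag{Diff}$$

**Segment 1: Allocation.** By (Read), used twice, and by (Arith) and (Mk), the first line yields $\mathit{var}(u,U,0)$ and preserves $\mathit{Inv}(G,0)$. Together, these give $\mathit{Inv}(G^+,0)$, where $G^+=(u,U)::G$. After applying (Insert), we hold

$$\mathit{all}(\overline{G^+})\;*\;\mathit{Inv}(G^+,0)\;*\;\mathit{known}(u,U).$$

**Segment 2: Resumption.** Hypothesis 4.11, applied to the first two conjuncts, gives $\triangleright H(G^+)$. This assertion and $\mathit{known}(u,U)$ are the two premises of $\mathit{Resume}$, for $w=u$ and $\Phi_2=\lambda\_.\,\mathit{Inv}(G^+,F')$. Therefore `continue k u` has postcondition $\mathit{Inv}(G^+,F')$. Unfolding it once, we obtain $D$ and $T$ such that

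$$\mathit{var}(u,U,D)\;*\;\mathit{Inv}(G,T)\qquad\text{and}\qquad F'=DU'+T.$$

**Segment 3: Propagation.** The term `ta` preserves both resources and returns a value $i\Vdash D\alpha$. For addition, this is (GetD). For multiplication, it follows from (GetD), (Read), and (Arith). We apply (Accumulate) to `update a i`, framing $\mathit{var}(u,U,D)$, and obtain

$$\mathit{var}(u,U,D)\;*\;\mathit{Inv}(G,\;T+D\alpha P').$$

By the same rules, `tb` preserves these resources and returns a value $j\Vdash D\beta$. Applying (Accumulate) to `update b j` gives

$$\mathit{var}(u,U,D)\;*\;\mathit{Inv}(G,\;T+D\alpha P'+D\beta Q').$$

By (Diff), this last sum is $T+DU'=F'$. We discard $\mathit{var}(u,U,D)$ and are left with $\mathit{Inv}(G,F')$.

This proves Goal 4.10, and with it Statement 4.3. ∎

**Remark 4.12.** De Vilhena and Pottier also prove a variant of Statement 4.3 in which the leading $\Box$ of Definition 4.2 is removed, so that an expression may be evaluated only once. Our proof covers this variant too, since it uses $\mathit{isExp}(e,E)$ exactly once, in §4.2.5, outside the Löb induction.

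## 5. Related Work

We first compare our proof with the original one (§5.1). We then give the origins of the invariant (§5.2) and mention other work on AD with control effects (§5.3).

### 5.1. The Original Proof

The closest work, and the only earlier proof of Statement 4.3 that we know of, is that of de Vilhena and Pottier [dVP23]. The code, the specification, and the logic are theirs. We also keep several elements of their proof: a predicate for auxiliary variables, monotonic ghost state, evaluation of $e$ in a free semiring, a protocol that mirrors the dictionary, and Löb induction over handler instances.

The difference lies in the invariant and in the theory needed to support it.

| | [dVP23, §6 and §8.2] | This paper |
|---|---|---|
| Mathematical objects | Multivariate expressions, bindings, contexts, filling, extended environments | Polynomials in one variable |
| Calculus | A multivariate chain rule and a version of it for contexts | The sum and product rules |
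| Ghost state | The history of operations | A set of labeled vertices |
| Meaning of a vertex | A recursive decoding of the graph, closed under equivalence | Membership in that set |
| Invariants | A forward invariant with a well-formedness condition, and a backward invariant over a split history | $\mathit{Inv}(G,S)$, at $S=0$ and at $S=F'$ |
| Return branch | Relate the history to $E$, then check every adjoint | One use of (Accumulate) |
| Backward step | Check every pending adjoint, in three aliasing cases | Two uses of (Accumulate) |

The aliasing cases disappear because (Accumulate) applies whatever the current sum is. Two updates therefore compose in the same way whether their targets are distinct, equal, or constant.

### 5.2. Adjoints and Tangents

It is a classical fact that the pairing of adjoints with tangents has the same value at the inputs and at the outputs of a computation [GW08]. Naumann [Nau] teaches it as the *differential invariant*. Our sum is this pairing, taken at an intermediate point of the backward phase. George et al. [GCA+26] use the corresponding inner-product identity to verify, in Lean, backpropagation on explicit computation graphs.

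The same duality underlies the derivations of reverse mode by Elliott [Ell18], Krawiec et al. [KPK+22], and Radul et al. [RPF+23]. Rule (Accumulate) can be read as a specification of `update a` as a backpropagator, in the spirit of Pearlmutter and Siskind [PS08]. These works study graphs or program transformations, and do not address Statement 4.3.

### 5.3. AD and Control Effects

The algorithm goes back to Wang et al. [WZD+19], who use delimited continuations, and to Sivaramakrishnan [Siv18], who recasts it with effect handlers. Sigal [Sig24] implements a range of AD algorithms with handlers and proves some of them correct by logical relations over a denotational semantics. Sanada et al. [SHHK26] design a calculus whose handlers have separate forward and backward clauses, and give it a categorical semantics.

## 6. Conclusion

We have proved de Vilhena and Pottier's theorem by tracking one polynomial, the weighted sum of the adjoints. An induction on a list shows how an update changes this sum. A Löb induction then shows that every instance of the handler takes it from $0$ to the desired derivative.

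Our work has two limitations. Unlike the original proof, ours has not been checked by a proof assistant. Like the original theorem, it establishes partial correctness of the *HH* program, and does not account for OCaml's generation of fresh effect names.
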